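\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator{\Res}{Res}

\title{On the finite field reformulations of the Lehmer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuillard and Varj\'u showed that the Lehmer conjecture is equivalent to certain counting statements modulo $p$. We give a short proof that uses neither entropy nor the sum-product theorem.
\end{abstract}

For integers $d\ge0$ and $K\ge1$, consider the polynomials $b_0+b_1z+\dots+b_dz^d\in\Z[z]$. Those with all $b_j\in\{0,1\}$ form the set $\cS_d$, and those with all $|b_j|\le K$ form the set $\cS_d^K$. Their sets of values at an element $x$ of a field are denoted by $\cS_d(x)$ and $\cS_d^K(x)$. Logarithms are to base $2$, and $[y]$ is the largest integer not exceeding $y$.

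An algebraic number $\alpha$ with minimal polynomial $a\prod_i(z-\alpha_i)$ over $\Z$ has Mahler measure $M(\alpha)=|a|\prod_i\max\{1,|\alpha_i|\}$. According to the Lehmer conjecture, there is $M_0>1$ such that $M(\alpha)\ge M_0$ unless $\alpha$ is zero or a root of unity. The conjecture enters counting problems through the following inequality.

\begin{theorem}\label{growth}
For every algebraic number $\alpha$ and every $d\ge0$,
\[
|\cS_d(\alpha)|\ge\lambda(M(\alpha))^{d+1},\qquad\text{where}\quad
\lambda(M)=\frac{2}{1+e^{-(1-M^{-2})/2}}.
\]
\end{theorem}

The function $\lambda$ is strictly increasing on $[1,\infty)$, with $\lambda(1)=1$ and $\lambda<2$. Apart from the shape of this function, Theorem \ref{growth} is due to Breuillard and Varj\'u \cite[Thm 5]{BV-entropy}. They obtained it from a multi-scale analysis of the differential entropy of higher-dimensional Bernoulli convolutions. We prove it in half a page, from Parseval's identity and the inequality $\cosh a\le e^{a^2/2}$.

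In \cite{BV} the same authors used their bound to restate the Lehmer conjecture modulo primes, and our aim is a simple and complete proof of their two theorems. Following them, call a prime $p$ \emph{$C$-wild} if, for some $x\in\F_p^\times$ of order at least $(\log p)^2$, the sums of at most $(\log p)^C$ terms from $\{x,x^2,\dots,x^{[C\log p]}\}$, repetitions allowed, fail to cover $\F_p$. We write $\pi(X)$ for the number of primes up to $X$.

\begin{theorem}\label{wild}
These three statements are equivalent.
\begin{enumerate}
\item[$(a)$] The Lehmer conjecture holds.
\item[$(b)$] For some $C>1$, the number of $C$-wild primes up to $X$ is $o(\pi(X))$.
\item[$(c)$] For some $C>1$, only finitely many primes are $C$-wild.
\end{enumerate}
\end{theorem}

The equivalence of $(a)$ and $(b)$ is \cite[Thm 3]{BV}. The stronger statement $(c)$ is not in that paper, and comes out of our argument at no extra cost.

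The main theorem of \cite{BV} needs two more definitions. Given $\delta,\epsilon>0$, a prime $p$ is
\begin{itemize}
\item \emph{$\delta$-bad} if some $x\in\F_p^\times$ of order at least $\log p\log\log\log p$ satisfies $|\cS_d(x)|\le p^\delta$ for all $d\le\log p$;
\item \emph{$(\delta,\epsilon)$-very bad} if some $x\in\F_p^\times$ of order at least $\sqrt{p/\log p}$ satisfies $|\cS_d^K(x)|\le p^\delta$ for all $d\le\delta^{-1}\log p$ and all $K\le2^{\epsilon d}$.
\end{itemize}

\begin{theorem}[{\cite[Thm 4]{BV}}]\label{main}
These three statements are equivalent.
\begin{enumerate}
\item[$(a)$] The Lehmer conjecture holds.
\item[$(b)$] There is $\delta>0$ such that, for every $\epsilon>0$, the number of $(\delta,\epsilon)$-very bad primes up to $X$ is $o(\pi(X))$.
\item[$(c)$] For every $\varepsilon>0$ there is $\delta>0$ such that the number of $\delta$-bad primes up to $X$ is $O_\varepsilon(X^\varepsilon)$.
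\end{enumerate}
\end{theorem}

To get $(b)$ from $(c)$, take $\varepsilon=1/2$ and decrease $\delta$ so that $\delta\le1$. The case $K=1$ of the definition then shows that all large $(\delta,\epsilon)$-very bad primes are $\delta$-bad.

The proofs in \cite{BV}, the only earlier ones we know of, rest on the entropy bound of \cite{BV-entropy} and, for Theorem \ref{wild}, on the sum-product theorem in $\F_p$. The first is replaced here by Section \ref{s:growth}, and the second by a rounding argument in Section \ref{s:wild}. The remaining steps are shortened forms of theirs. In particular Section \ref{s:converse} follows \cite{BV}, where a variant of that direction is credited to Bukh, and the count of primes by resultants in Section \ref{s:bad} is also theirs.

Several other ideas are borrowed. The use of Gaussians together with the conjugates inside the unit disc comes from \cite{BV-entropy}. Reflecting roots in the unit circle is the device in Mignotte's proof of Landau's inequality \cite{Mignotte}, and bounding an exponential moment one variable at a time is the method of Hoeffding and Azuma \cite{Azuma}. Studying a residue through a common divisor of small polynomials that vanish at it goes back to Konyagin \cite{Konyagin}; see also \cite[\S2]{BV-cutoff}. Rounding in a lattice of relations is familiar from Waring's problem modulo $p$, as in \cite{CCP}.

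Besides textbook algebra and the bound $\pi(X)\gg X/\log X$, we quote three classical facts.
\begin{enumerate}
\item[(F1)] If $A,B\in\Z[z]$ and $A$ is monic and non-constant, then $\Res(A,B)=\prod_{A(\beta)=0}B(\beta)$ is an integer. It is divisible by every prime modulo which $A$ and $B$ have a common root.
\item[(F2)] The primes modulo which a given monic irreducible $f\in\Z[z]$ has a root have positive natural density (Chebotarev).
\item[(F3)] Euler's function satisfies $\phi(m)\gg m/\log\log m$ for large $m$ \cite[Thm 328]{HW}.
\end{enumerate}

\section{Proof that $(b)$ implies $(a)$ in Theorem \ref{main}}\label{s:converse}

Suppose that the Lehmer conjecture is false, and let $\delta>0$. Pick an algebraic number $\alpha$, neither zero nor a root of unity, with $M(\alpha)<\min\{2,2^{\delta^2/3}\}$. Its minimal polynomial $f$ is monic, because $M(\alpha)<2$. Let $\alpha_1,\dots,\alpha_n$ be the roots of $f$ and put $\epsilon=\delta^2/(3n)$. We show that the $(\delta,\epsilon)$-very bad primes have positive lower density.

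The Minkowski embedding identifies $\Z[\alpha]$ with a lattice in $\R^r\times\C^s$, where $r+2s=n$. It sends $\cS_d^K(\alpha)$ into a product of intervals and discs of radii $K(d+1)\max\{1,|\alpha_i|\}^d$. As these radii are at least $1$, the number of lattice points in the product is at most $O_\alpha(1)$ times its volume. Hence
\[
|\cS_d^K(\alpha)|\ll_\alpha K^n(d+1)^nM(\alpha)^d.
\]

Let $p$ be a large prime such that $f$ has a root $x\in\F_p$. Then $x\ne0$, since $p\nmid f(0)$, and $\alpha\mapsto x$ defines a ring homomorphism $\Z[\alpha]\to\F_p$. For $d\le\delta^{-1}\log p$ and $K\le2^{\epsilon d}$ we get
\[
|\cS_d^K(x)|\le|\cS_d^K(\alpha)|\ll_{\alpha,\delta}(\log p)^np^{2\delta/3}=o(p^\delta).
\]
So $p$ is $(\delta,\epsilon)$-very bad, unless $x$ has order $m<\sqrt{p/\log p}$.

By (F2), it remains to check that this exception occurs for only $o(\pi(X))$ primes $p\in[\sqrt X,X]$. Such a prime divides $\Res(f,z^m-1)=\prod_i(\alpha_i^m-1)$ for some $m\le\sqrt{X/\log X}$. This integer is non-zero and at most $2^nM(\alpha)^m\le2^{n+m}$ in absolute value, so it has at most $2(n+m)/\log X$ prime factors $p\ge\sqrt X$. Summing over $m$ gives $O_\alpha(X/(\log X)^2)=o(\pi(X))$ primes. \qed

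\section{Proof of Theorem \ref{growth}}\label{s:growth}

Write $M=M(\alpha)$. The case $\alpha=0$ is trivial. If $\alpha$ is not a root of a non-zero member of $\cS_d^1$, then $|\cS_d(\alpha)|=2^{d+1}$. We may therefore assume that $\alpha$ is an algebraic unit, so that its conjugates $\alpha_i$ satisfy $\prod_{|\alpha_i|<1}|\alpha_i|=1/M$. Set
\[
F(z)=\prod_{|\alpha_i|<1}\frac{1-\overline{\alpha_i}z}{1-z/\alpha_i}=1+f_1z+f_2z^2+\cdots.
\]
The Taylor coefficients $f_k$ are real, because the non-real $\alpha_i$ come in conjugate pairs. On the unit circle we have $|1-\overline{\alpha_i}z|=|z-\alpha_i|$, and hence $|F(z)|=1/M$.

Choose $P,Q\in\cS_d$ independently and uniformly at random, and let $R=P-Q=\sum_{j=0}^dr_jz^j$. The $r_j$ are independent, and take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. For $j\le d$, the coefficient of $z^j$ in $FR$ is $r_j+a_j$, where
\[
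a_j=f_1r_{j-1}+\dots+f_jr_0
\]
depends only on $r_0,\dots,r_{j-1}$.

Suppose that $R(\alpha)=0$. Then $R$ vanishes at all the poles of $F$, which are simple, so $FR$ is a polynomial of degree at most $d$. Parseval's identity gives
\[
\sum_{j=0}^d(r_j+a_j)^2=M^{-2}\sum_{j=0}^dr_j^2.
\]
In other words, the positive random variables
\[
W_j=\exp\Big(\tfrac12M^{-2}r_j^2-\tfrac12(r_j+a_j)^2\Big)
\]
satisfy $W_0\cdots W_d=1$ on the event $R(\alpha)=0$.

On the other hand, averaging over the three values of $r_j$ and using $\cosh a\le e^{a^2/2}$, we find
\[
\E[W_j\mid r_0,\dots,r_{j-1}]
=\tfrac12e^{-a_j^2/2}\Big(1+e^{-(1-M^{-2})/2}\cosh a_j\Big)\le\frac1{\lambda(M)}.
\]
Since $W_0,\dots,W_{j-1}$ are determined by $r_0,\dots,r_{j-1}$, we can apply this for $j=d,d-1,\dots,0$ in turn. We conclude that
\[
\frac1{|\cS_d(\alpha)|}\le\mathbb{P}\big(P(\alpha)=Q(\alpha)\big)\le\E[W_0\cdots W_d]\le\lambda(M)^{-(d+1)},
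\]
where the first inequality is Cauchy--Schwarz. \qed

\begin{remark}
As a function of $\log M$, the quantity $\log\lambda(M)$ is increasing and concave, and $\log\lambda(2)>0.24$. Thus $\lambda(M)\ge\min\{2,M\}^{0.24}$, which is the form of the bound used in \cite{BV}. The exponent found numerically in \cite{BV-entropy} is larger, namely $0.44$, but its value plays no role here.
\end{remark}

\section{Proof that $(a)$ implies $(c)$ in Theorem \ref{main}}\label{s:bad}

Assume the Lehmer conjecture and put $c=\log\lambda(M_0)\in(0,1)$. By Theorem \ref{growth}, every algebraic number $\beta$ other than zero and the roots of unity satisfies
\begin{equation}\label{gap}
|\cS_d(\beta)|\ge2^{c(d+1)}\qquad\text{for all }d\ge0.
\end{equation}

For $x\in\F_p^\times$, let $\cR_d(x)$ be the set of non-zero $P\in\cS_d^1$ with $P(x)=0$. These polynomials have leading coefficient $\pm1$, so their monic divisors in $\Q[z]$ lie in $\Z[z]$ by Gauss's lemma. Writing $m$ for the order of $x$, we consider the condition
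\begin{equation}\label{small}
|\cS_d(x)|<2^{c(d+1)}\qquad\text{and}\qquad\phi(m)>d.
\end{equation}

\medskip
\noindent\emph{Claim 1.} If \eqref{small} holds, then $\cR_d(x)$ is non-empty, and its monic greatest common divisor $G$ in $\Q[z]$ satisfies $G(x)\ne0$.

\begin{proof}
Since $c<1$, two members of $\cS_d$ agree at $x$, and their difference is in $\cR_d(x)$. Suppose that $G(x)=0$. Then $D(x)=0$ for some monic irreducible factor $D$ of $G$. Let $\beta\in\C$ be a root of $D$. Every member of $\cR_d(x)$ vanishes at $\beta$, so members of $\cS_d$ that agree at $x$ also agree at $\beta$. Hence $|\cS_d(\beta)|\le|\cS_d(x)|$, and \eqref{gap} forces $D$ to be $z$ or a cyclotomic polynomial $\Phi_k$. The first case contradicts $x\ne0$. In the second, $m$ divides $k$, so $\phi(m)\le\phi(k)=\deg D\le d$, contrary to \eqref{small}.
\end{proof}

\noindent\emph{Claim 2.} There are $O(16^N)$ primes $p$ for which \eqref{small} holds with some $x\in\F_p^\times$ and some $d\le N$.

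\begin{proof}
Take $P\in\cR_d(x)$ and a monic irreducible factor $D$ of $P$ with $D(x)=0$. By Claim 1, $D$ does not divide $G$, so it fails to divide some $Q\in\cR_d(x)$. By (F1), $\Res(D,Q)$ is then a non-zero multiple of $p$. The complex roots of $P$ have modulus less than $2$, so $|Q|\le2^{N+1}$ at each of them. Thus $|\Res(D,Q)|\le2^{N(N+1)}$, and this integer has at most $N(N+1)$ prime factors. Finally, there are at most $3^{N+1}$ choices for each of $P$ and $Q$, and at most $N$ choices for $D$ given $P$.
\end{proof}

By (F3), there is an absolute constant $\kappa\in(0,1)$ such that $\phi(m)>\kappa\log p$ whenever $p$ is large and $m\ge\log p\log\log\log p$. Given $\varepsilon>0$, set $\eta=\min\{\kappa,\varepsilon/4\}$ and $\delta=c\eta$. Let $p\le X$ be a large $\delta$-bad prime, let $x$ be as in the definition, and take $d=[\eta\log p]$. Then $\phi(m)>d$ and
\[
|\cS_d(x)|\le p^{c\eta}<2^{c(d+1)},
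\]
so \eqref{small} holds. Claim 2 with $N=[\eta\log X]$ bounds the number of these primes by $O(X^{4\eta})=O(X^\varepsilon)$. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{wild}}\label{s:wild}

Plainly $(c)$ implies $(b)$. To see that $(b)$ implies $(a)$, fix $C>1$ and $\epsilon>0$. The sums in the definition of a $C$-wild prime lie in $\cS_d^K(x)$ with $d=[C\log p]$ and $K=[(\log p)^C]$. For large $p$ we have $K\le2^{\epsilon d}$ and $\sqrt{p/\log p}\ge(\log p)^2$. As $p^{1/C}<p$, every large $(1/C,\epsilon)$-very bad prime is $C$-wild, and Theorem \ref{main} applies.

Now assume $(a)$, and keep the notation of Section \ref{s:bad}. Let $p$ be large, let $x\in\F_p^\times$ have order $m\ge(\log p)^2$, and put $d=[c^{-1}\log p]$. Then $|\cS_d(x)|\le p<2^{c(d+1)}$, and $\phi(m)>d$ by (F3). By Claim 1, the greatest common divisor $G$ of $\cR_d(x)$ satisfies $G(x)\ne0$.

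Write $G=\sum_{P\in\cR_d(x)}U_PP$ with $U_P\in\Q[z]$. Fix $P_0\in\cR_d(x)$, replace each $U_P$ with $P\ne P_0$ by its remainder modulo $P_0$, and adjust $U_{P_0}$ to preserve the identity. Now $G$ and all the terms with $P\ne P_0$ have degree less than $2d$, hence so does $U_{P_0}P_0$. Therefore $G$ lies in the rational span of those polynomials $z^iP$, $P\in\cR_d(x)$, that have degree less than $2d$. Choose among them a basis $V_1,\dots,V_k$ of this span. Then $k\le2d$, and each $V_i$ vanishes at $x$ and has coefficients in $\{-1,0,1\}$.

Given $y\in\F_p$, choose $t\in\Z$ with $tG(x)=y$. Write $tG=\sum_iu_iV_i$ with $u_i\in\Q$, and let
\[
E=tG-\sum_{i=1}^k[u_i]V_i=\sum_{i=1}^k(u_i-[u_i])V_i.
\]
The first expression shows that $E\in\Z[z]$ and $E(x)=y$. The second shows that $\deg E<2d$ and that the coefficients of $E$ are less than $2d$ in absolute value.

To make the coefficients positive, apply the bijection $y\mapsto xy+2d(x+x^2+\dots+x^{2d})$ of $\F_p$. It follows that every element of $\F_p$ equals $\sum_{j=1}^{2d}b_jx^j$ for some integers $0<b_j<4d$, and so is a sum of at most $8d^2$ terms from $\{x,\dots,x^{2d}\}$. With $C=2/c>2$ we have $2d\le[C\log p]$, and $8d^2\le(\log p)^C$ for large $p$. Hence no large prime is $C$-wild, which is $(c)$. \qed

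\end{document}
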